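\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\w}{\wedge}
\newcommand{\f}{\varphi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
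\numberwithin{equation}{section}

\begin{document}

\title[Signatures of the heterotic $\G_2$-system on 2-step nilmanifolds]{The signatures of the heterotic $\G_2$-system on torus bundles over 2-step nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider invariant solutions of the heterotic $\G_2$-system with non-zero cosmological constant on principal torus bundles over $2$-step nilmanifolds. For each $7$-dimensional $2$-step nilpotent Lie algebra, we determine exactly which signatures of the bilinear form on the gauge algebra occur, both for general solutions and for those with constant dilaton. The rank of the torus is arbitrary and the commutator is not assumed to be calibrated. This completes the results of Moroianu, Raffero and Vezzoni and answers the questions they left open.
\end{abstract}
\subjclass[2020]{53C10, 53C30}
\keywords{Heterotic system, $\G_2$-instanton, nilmanifold, torus bundle, definite triple}
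\maketitle

\section{Introduction}

This paper is about the existence of invariant solutions of the heterotic $\G_2$-system with abelian gauge group on $2$-step nilmanifolds.

Let $\f$ be a $\G_2$-structure on a $7$-manifold $M$ and put $\psi\coloneqq*\f$. Let $F$ be the curvature of a connection on a principal $K$-bundle over $M$, and let $\la\cdot,\cdot\ra$ be an invariant non-degenerate symmetric bilinear form on the Lie algebra of $K$. In the formulation of \cite{dSGFLSE}, the \emph{heterotic $\G_2$-system} is
\begin{equation}\label{sys}
d\psi=4\tau_1\w\psi,\qquad F\w\psi=0,\qquad dH_\f=\la F\w F\ra,
\end{equation}
where $\tau_1$ is the intrinsic torsion $1$-form of $\f$ and
\[
H_\f\coloneqq 2\lambda\f-*d\f-4\tau_1\ip\psi,\qquad \lambda\coloneqq\tfrac1{12}*(\f\w d\f).
\]
A solution $\f$ of the first equation is called a \emph{$\G_2T$-structure}, and $H_\f$ is the torsion of its characteristic connection \cite{FI}. The cosmological constant is proportional to $-\lambda^2$. The dilaton is constant when $\tau_1=0$, and in that case we call the solution \emph{coclosed}. Compact solutions have been found on nilmanifolds \cite{FIUV,MRV,dBFM}, on torus fibrations over $K3$ orbifolds \cite{FGM}, and by deforming torsion-free structures \cite{CGFMT}.

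\smallskip
We work in the setting of Moroianu, Raffero and Vezzoni \cite{MRV}. Thus $M=\Gamma\backslash N$, where $N$ is a simply connected $2$-step nilpotent Lie group with Lie algebra $\n$ and $\Gamma$ is a lattice, and $K=\mathbb T^k$. A solution is \emph{invariant} if $\f$ and $F$ come from forms on $\n$. We write $(k_+,k_-)$ for the signature of $\la\cdot,\cdot\ra$, so $k=k_++k_-$, and $\n'\coloneqq[\n,\n]$. There are sixteen possibilities for $\n$, listed in Appendix \ref{app}.

The case $\lambda=0$ is settled in \cite{MRV}: invariant solutions exist, for a suitable lattice, precisely when $k_+\geq1$ and $\n$ is none of $\h_3\oplus\R^4$, $\n_{7,2,A}$, $\n_{7,2,B}$. We therefore say that $(k_+,k_-)$ is \emph{realized} on $\n$ if \eqref{sys} has an invariant solution with this signature and with $\lambda\neq0$, for some lattice and some torus bundle. Adding flat circle factors shows that a realized signature stays realized when $k_+$ or $k_-$ increases. The following is proved in \cite[Thms.~1.2, 1.3 and Sect.~5]{MRV}.
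\begin{itemize}
\item[(K1)] If $\dim(\n')=1$, the realized signatures are those with $k_+\geq2$.
\item[(K2)] If $\dim(\n')=2$, every realized signature has $k\geq3$. Both $(3,0)$ and $(2,1)$ are realized on $\n_{5,2}\oplus\R^2$.
\item[(K3)] If $\dim(\n')=3$ and $\f$ calibrates $\n'$, then $\lambda\ne0$ and $k\leq2$ force $k=2$ and $\n\cong\n_{6,3}\oplus\R$. On this Lie algebra, $(2,0)$ is realized by a coclosed solution.
\end{itemize}
Several problems are left open in \cite[Sect.~6]{MRV}: the signatures $(1,1)$ and $(1,2)$; whether $k=3$ and $\dim(\n')=2$ force $\n\cong\n_{5,2}\oplus\R^2$; and, for $\dim(\n')=3$, both the range $k\geq3$ and the non-calibrated case. Later, del Barco, Fowdar and Moreno \cite{dBFM} constructed solutions on several $2$-step nilmanifolds with gauge groups $\mathrm{SU}(2)$, $\mathrm{SL}(2,\R)\times\mathrm U(1)$ and $\mathbb T^3$. The $\mathbb T^3$-solutions in \cite[Thm.~1.1]{dBFM} have $\lambda=0$.

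\smallskip
Here we determine all realized signatures. The first step is a normal form which replaces the calibration assumption. Throughout, $(i,j,l)$ is a cyclic permutation of $(1,2,3)$, and $\sum$ without a subscript is the sum over these three permutations.

\begin{prop}\label{normal}
Let $\f$ be a $\G_2T$-structure on a $2$-step nilpotent Lie algebra $\n$ with $\dim(\n')=3$, and suppose that $\f$ does not calibrate $\n'$. Then there are an orthonormal coframe $e^0,\dots,e^3,z^1,z^2,z^3$ and real numbers $a_1,a_2,a_3,b,c,s$, with $c^2+s^2=1$ and $s\neq0$, such that
\begin{gather}
\f=c\,z^{123}+s\sum e^i\w z^{jl}-\sum(e^{0i}+c\,e^{jl})\w z^i-s\,e^{123},\label{phi}\\
de^0=de^i=0,\qquad dz^i=a_i\,e^{0i}+b\,e^{jl}.\label{str}
\end{gather}
Conversely, these formulas always define a $\G_2T$-structure, and $4\tau_1=sb\,e^0$.
\end{prop}

For $b=0$ we recover the result of \cite{DMR} that only $\n_{7,3,A}$ carries coclosed structures which do not calibrate a $3$-dimensional commutator. The circle of $3$-forms \eqref{phi} comes from rotating the complex volume form of an $\mathrm{SU}(3)$-structure. This rotation is used in \cite{dBFM} to obtain non-coclosed $\mathrm{SU}(2)$-solutions on $\n_{6,3}\oplus\R$, which include an example from \cite{II}.

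The first main theorem concerns $\dim(\n')=2$, where every invariant solution is coclosed \cite[Prop.~1.1]{MRV}.

\begin{thm}\label{main1}
Let $\n$ be a $7$-dimensional $2$-step nilpotent Lie algebra with $\dim(\n')=2$.
\begin{itemize}
\item[$(i)$] If $\n\cong\n_{5,2}\oplus\R^2$, then $(k_+,k_-)$ is realized if and only if $k_+\geq2$ and $k\geq3$.
\item[$(ii)$] If $\n\cong\n_{6,2}\oplus\R$, then $(k_+,k_-)$ is realized if and only if $k_+\geq2$ and $k_-\geq2$.
\item[$(iii)$] In the other four cases, no signature is realized.
\end{itemize}
\end{thm}

The second one concerns $\dim(\n')=3$.

\begin{thm}\label{main2}
Let $\n$ be a $7$-dimensional $2$-step nilpotent Lie algebra with $\dim(\n')=3$. The signatures realized on $\n$ are exactly the following:
\begin{itemize}
\item[$(i)$] for $\n_{6,3}\oplus\R$, $\n_{7,3,A}$ and $\n_{7,3,C}$, those with $k_+\geq2$;
\item[$(ii)$] for $\n_{7,3,B}$, those with $k_+\geq2$ and $k_-\geq1$;
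\item[$(iii)$] for $\n_{7,3,B_1}$ and $\n_{7,3,D_1}$, those with $k_+\geq3$, and those with $k_+=2$ and $k_-\geq3$;
\item[$(iv)$] for $\n_{7,3,D}$, those with $k_+\geq2$ and $k_-\geq1$, and those with $k_+\geq4$.
\end{itemize}
If $\n$ is $\n_{7,3,C}$ or $\n_{7,3,D}$ and $k_-=0$, no invariant solution with $\lambda\neq0$ is coclosed. In every other case listed, the signature is realized by a coclosed solution.
\end{thm}

These theorems settle all the problems mentioned above. In particular, the calibration assumption cannot be dropped from (K3).

\smallskip
The proofs go as follows. The bound $k_+\geq2$ is a triangle inequality for squares of instantons. Except in one degenerate family, part of the Bianchi identity says that the structure forms of $\n$ are quadratic expressions in $F$. Together with $dF=0$, this gives a cubic equation which does not involve the metric, so it can be studied in any normal form of $\n$. Most of the remaining obstructions come from it. To return from the cubic equation to \eqref{sys}, we move the $\G_2$-structure along a pencil of triples of $2$-forms.

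Section \ref{pre} proves Proposition \ref{normal}. Section \ref{system} gives the algebraic form of the system and the bound $k_+\geq 2$. Sections \ref{two} and \ref{three} prove Theorems \ref{main1} and \ref{main2}, and Section \ref{open} lists some questions. Table \ref{tab} collects the results, together with (K1).

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
$\n$ & all solutions & coclosed solutions\\ \hline
$\h_3\oplus\R^4,\ \h_5\oplus\R^2,\ \h_7$ & $(2,0)$ & $(2,0)$\\ \hline
$\n_{5,2}\oplus\R^2$ & $(3,0),\ (2,1)$ & $(3,0),\ (2,1)$\\
$\n_{6,2}\oplus\R$ & $(2,2)$ & $(2,2)$\\
$\h_3\oplus\h_3\oplus\R,\ \h_3^\C\oplus\R,\ \n_{7,2,A},\ \n_{7,2,B}$ & none & none\\ \hline
$\n_{6,3}\oplus\R,\ \n_{7,3,A}$ & $(2,0)$ & $(2,0)$\\
$\n_{7,3,C}$ & $(2,0)$ & $(2,1)$\\
$\n_{7,3,B}$ & $(2,1)$ & $(2,1)$\\
$\n_{7,3,B_1},\ \n_{7,3,D_1}$ & $(3,0),\ (2,3)$ & $(3,0),\ (2,3)$\\
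$\n_{7,3,D}$ & $(4,0),\ (2,1)$ & $(2,1)$\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The minimal signatures of invariant solutions with $\lambda\neq0$}\label{tab}
\end{table}

\section{Preliminaries}\label{pre}

\subsection{Notation}
We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm on forms, and reserve $\la\cdot,\cdot\ra$ for the bilinear form on $\ft\coloneqq\mathrm{Lie}(\mathbb T^k)$. Given a basis $\{t_r\}$ of $\ft$, the components of a $\ft$-valued form $\eta$ are denoted by $\eta^r$. If the basis is orthogonal and $\epsilon_r\coloneqq\la t_r,t_r\ra$, we put $\|\eta\|^2\coloneqq\sum_r\epsilon_r|\eta^r|^2$. This number may be negative.

The letter $\rr$ denotes a $4$-dimensional space with coframe $e^0,\dots,e^3$, and
\[
\nu\coloneqq e^{0123},\qquad \omega_i\coloneqq-e^{0i}-e^{jl}.
\]
When $\dim(\n')\geq 2$, the Lie algebras we meet have structure equations $de^0=de^i=0$ and $dz^i=\alpha_i\in\Lambda^2\rr^*$. If the symmetric matrix $(\alpha_m\w\alpha_n/\nu)$ is non-zero, its signature and $\dim(\n')$ determine $\n$; see Appendix \ref{app}.

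\subsection{Proof of Proposition \ref{normal}}
Let $\rr=(\n')^\perp$. The space $\n'$ and the cross products of its elements span a space of dimension at most $6$, so some unit vector $e_0$ is orthogonal to all of them. Then $\n'$ is Lagrangian in $e_0^\perp$ for the form $e_0\ip\f$. Since $\G_2$ is transitive on unit vectors, $e^0$ belongs to an orthonormal coframe in which
\[
\f=-e^0\w\sigma+\mathrm{Re}\,\Omega,\qquad\psi=\tfrac12\sigma\w\sigma-e^0\w\mathrm{Im}\,\Omega,
\]
where $\sigma=\sum e^i\w z^i$ and $\Omega=(z^1+\ii e^1)\w(z^2+\ii e^2)\w(z^3+\ii e^3)$. The group $\mathrm U(3)$ is transitive on Lagrangian subspaces. Hence we can arrange that $\n'$ is spanned by $z_1,z_2,z_3$, at the cost of multiplying $\Omega$ by a unit complex number $c-\ii s$. This gives \eqref{phi} and
\begin{equation}\label{psi}
\psi=s\,e^0\w z^{123}+\sum\rho_i\w z^{jl}-s\sum e^{0jl}\w z^i+c\,\nu,\qquad\rho_i\coloneqq-c\,e^{0i}-e^{jl}.
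\end{equation}
As $\n'$ is not calibrated, $s\neq0$. We have
\[
d\psi=-s\sum e^0\w\alpha_i\w z^{jl}+\sum(\rho_i\w\alpha_j-\rho_j\w\alpha_i)\w z^l.
\]
Write $4\tau_1=sb\,e^0+\sum(p_ie^i+q_iz^i)$. The terms of $d\psi=4\tau_1\w\psi$ containing $z^{123}$ give $\sum(q_i\rho_i-sp_ie^{0i})=0$, so $p_i=q_i=0$. The remaining terms say that $e^0\w\alpha_i=b\,e^{0jl}$ and $\rho_i\w\alpha_j=\rho_j\w\alpha_i$. Equivalently, $\alpha_i=\sum_mA_{im}e^{0m}+b\,e^{jl}$ with $A$ symmetric. Rotating $(e^1,e^2,e^3)$ and $(z^1,z^2,z^3)$ simultaneously preserves \eqref{phi}, so we can diagonalize $A$, with its eigenvalues in any order. The same computation proves the converse.\qed

\subsection{The torsion form}
For the structures of Proposition \ref{normal}, put
\[
w\coloneqq\tfrac13\sum a_i,\quad h\coloneqq b+cw,\quad\mu\coloneqq w+cb,\quad T_i\coloneqq w(a_j+a_l)-a_ja_l,\quad T\coloneqq\sum T_i.
\]

\begin{lemma}\label{dH}
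One has $2\lambda=-\mu$ and
\[
\tfrac12\,dH_\f=h\sum\alpha_i\w z^{jl}+s\sum T_i\,e^{0jl}\w z^i+(3wh-cT)\,\nu.
\]
\end{lemma}
\begin{proof}
From \eqref{str} we get $d(e^{0i}\w z^i)=b\nu$, $d(e^{jl}\w z^i)=a_i\nu$ and $d(e^i\w z^{jl})=a_je^{0ij}\w z^l+a_le^{0li}\w z^j$. The volume form is $\nu\w z^{123}$, so
\begin{align*}
d\f&=-3h\,\nu+c\sum\alpha_i\w z^{jl}+s\sum(a_j+a_l)\,e^{0jl}\w z^i,\\
*d\f&=-3h\,z^{123}+c\sum(a_ie^{jl}+b\,e^{0i})\w z^i-s\sum(a_j+a_l)\,e^i\w z^{jl}.
\end{align*}
By \eqref{psi}, $12\lambda=(d\f,\psi)=-6ch-6s^2w=-6\mu$. It follows that
\[
H_\f=2h\,z^{123}+s\sum(2w-a_i)\,e^i\w z^{jl}+\sum\big(w\,e^{0i}+(h-ca_i)\,e^{jl}\big)\w z^i+sw\,e^{123}.
\]
Differentiating and using $\sum a_i^2=2T-3w^2$ gives the claim.
\end{proof}

\section{The $\G_2$-system on 2-step nilmanifolds}\label{system}

An invariant solution is a solution of \eqref{sys} on $\n$ with $F\in\Lambda^2\n^*\otimes\ft$ closed. All our obstructions are proved at this level, so they hold for every lattice.

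For existence, we call a solution on $\n$ \emph{rational} if there are bases of $\n$ and $\ft$ in which the structure constants are rational and $F=F'+d\eta$, with $F'$ rational and $\eta\in\n^*\otimes\ft$. No condition is imposed on $\f$ or on $\la\cdot,\cdot\ra$. After a rational change of bases, the basis of $\n$ contains a basis of $\n'$, and the structure constants and $F'$ are integral. Under these conditions, \cite[Thm.~A.3]{MRV} provides a lattice $\Gamma$ and a principal $\mathbb T^k$-bundle over $\Gamma\backslash N$ with a connection of curvature $F'$. Adding $\eta$ to this connection, we see that \emph{a rational solution with $\lambda\neq0$ realizes its signature}.

\smallskip
Let $\dim(\n')\geq2$. We call a $\G_2T$-structure \emph{calibrated} if $\dim(\n')=2$, or if $\dim(\n')=3$ and $\f$ calibrates $\n'$. Such a structure is coclosed, and in a suitable orthonormal coframe
\[
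\f=z^{123}+\sum\omega_i\w z^i,\qquad\psi=\nu+\sum\omega_i\w z^{jl},\qquad dz^i=\alpha_i\in\Lambda^2\rr^*;
\]
see \cite[Prop.~1.1 and Sect.~5]{MRV} and \cite[Prop.~4.4]{DMR}. If $\dim(\n')=2$, then $z_1,z_2$ can be any orthonormal basis of $\n'$, and $\alpha_3=0$. This rules out $\n_{7,2,A}$ and $\n_{7,2,B}$.

Whether or not $\f$ is calibrated, a closed $2$-form has no term in $z^{jl}$, because the non-zero $\alpha_i$ are linearly independent. Thus
\[
F=F_0+\sum v_i\w z^i,\qquad F_0\in\Lambda^2\rr^*\otimes\ft,\quad v_i\in\rr^*\otimes\ft,
\]
and $dF=0$ means $\sum v_i\w\alpha_i=0$.

\begin{defn}
For a triple $v=(v_1,v_2,v_3)$ in $\rr^*\otimes\ft$, put $\beta_i\coloneqq\la v_j\w v_l\ra$. A triple $\gamma$ of $2$-forms on $\rr$ \emph{annihilates} $v$ if $\sum v_i\w\gamma_i=0$. We call $v$ \emph{admissible} if $\beta$ annihilates $v$. We denote by $\n_\beta$ the Lie algebra with $dz^i=\beta_i$.
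\end{defn}

These notions are preserved by the action of $S\in\mathrm{GL}(3,\R)$ given by
\begin{equation}\label{act}
v\mapsto (S^{-1})^{\mathsf T}v,\qquad\gamma\mapsto S\gamma,\qquad\beta\mapsto(\det S)^{-1}S\beta.
\end{equation}

\subsection{Calibrated structures}
Let $\cB$ be the matrix with entries $\cB_{mn}=(\beta_m,\omega_n)$, and put $|\beta|^2=\sum|\beta_i|^2$. The next statement is \cite[Lemma 5.1, Prop.~5.6, Rem.~5.7]{MRV} in our notation.

\begin{prop}\label{cal}
A calibrated solution with $\lambda\neq0$ is the same as an admissible triple $v$ annihilated by $\omega$, with
\[
\beta=2\lambda\alpha,\qquad\tr\cB=12\lambda^2,
\]
together with an anti-self-dual form $F_0\in\Lambda^2\rr^*\otimes\ft$ such that
\begin{equation}\label{F0}
\la F_0\w v_i\ra=0\quad(i=1,2,3),\qquad\|F_0\|^2=|\alpha|^2-12\lambda^2=\frac{3|\beta|^2-(\tr\cB)^2}{\tr\cB}.
\end{equation}
\end{prop}

Define complex structures on $\rr^*$ by $(J_ix,y)=(x\w y,\omega_i)$, so that $J_jJ_i=J_l$. Then $\omega$ annihilates $v$ if and only if $\sum J_iv_i=0$, that is,
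\begin{equation}\label{v3}
v_l=J_iv_j-J_jv_i.
\end{equation}
Substituting this in $\cB_{im}=\sum_r\epsilon_r(J_mv_j^r,v_l^r)$ gives $\cB_{ij}=\cB_{ji}=-\sum_r\epsilon_r(v_i^r,v_j^r)$. Moreover $\cB_{ii}=-\sum_r\epsilon_r(J_jv^r_j,J_lv^r_l)$, so $\cB_{jj}+\cB_{ll}=\|v_i\|^2$. Hence
\begin{equation}\label{gram}
\sum_r\epsilon_r(v_m^r,v_n^r)=(\tr\cB)\,\delta_{mn}-\cB_{mn},\qquad 2\tr\cB=\sum\|v_i\|^2.
\end{equation}

\subsection{Non-calibrated structures}
Let $\f$ be as in Proposition \ref{normal}. With coefficients in $\ft$, write
\begin{equation}\label{F}
F=\sum\big(y_i\,e^i\w z^i+x_i\,e^0\w z^i+P_i\,e^j\w z^l-R_i\,e^l\w z^j+p_i\,e^{0i}+r_i\,e^{jl}\big).
\end{equation}
Thus $v_i=x_ie^0+y_ie^i+P_je^l-R_le^j$. Put $m_i\coloneqq P_i+R_i$.

\begin{lemma}\label{noncal}
The form \eqref{F} satisfies $dF=0$ and $F\w\psi=0$ if and only if
\begin{equation}\label{lin}
bx_i=a_lP_i+a_jR_i,\qquad\sum y_i=0,\qquad sp_i=m_i-cx_i,\qquad sr_i=x_i-cm_i.
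\end{equation}
In this case, $dH_\f=\la F\w F\ra$ implies $\beta=-h\alpha$ and
\begin{align}
\la x_l,P_l\ra+\la x_j,R_j\ra&=ha_i,\label{Ea}\\
\la y_j,y_l\ra+\la P_i,R_i\ra&=-hb,\label{Eb}\\
\|x_i\|^2+\la m_j,P_j\ra+\la m_l,R_l\ra&=\mu(a_j+a_l)-s^2a_ja_l.\label{Ec}
\end{align}
Conversely, suppose that $\ft$ is an orthogonal sum $\ft_0\oplus\dots\oplus\ft_3$ with $y_i\in\ft_0$ and $x_i,P_i,R_i\in\ft_i$. Then \eqref{lin}--\eqref{Ec} imply $dH_\f=\la F\w F\ra$.
\end{lemma}
\begin{proof}
We have $\sum v_i\w\alpha_i=b\sum y_i\,e^{123}+\sum(bx_i-a_lP_i-a_jR_i)\,e^{0jl}$. The condition $F\w\psi=0$ means that $F$ is orthogonal to $X\ip\f$ for all $X$. For $X=e_0,e_i,z_i$ this reads $\sum y_i=0$, $x_i=cm_i+sr_i$ and $p_i+cr_i=sm_i$. This proves \eqref{lin}.

Now compare $\frac12\la F\w F\ra$ with Lemma \ref{dH}. The terms in $z^{jl}$ give $\beta_i=-h\alpha_i$, whose coefficients along $e^{0i}$ and $e^{jl}$ are \eqref{Ea} and \eqref{Eb}. The coefficient of $e^{0jl}\w z^i$ gives
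\[
\la r_i,x_i\ra+\la p_j,P_j\ra+\la p_l,R_l\ra=sT_i.
\]
Multiply by $s$ and use \eqref{lin} and \eqref{Ea}. The equation then says that the left side of \eqref{Ec} equals $s^2T_i+ch(a_j+a_l)$, which is the right side of \eqref{Ec}.

Under the orthogonality assumption, the only other coefficient to check is that of $\nu$. Summing \eqref{Ea} and \eqref{Ec} over $i$ gives $\sum\la x_i,m_i\ra=3wh$ and $\sum(\|x_i\|^2+\|m_i\|^2)=s^2T+6cwh$. Therefore
\[
s^2\sum\la p_i,r_i\ra=3(1+c^2)wh-c(s^2T+6cwh)=s^2(3wh-cT),
\]
as required.
\end{proof}

\subsection{At least two positive directions}
The following result extends the argument of \cite[Prop.~4.10]{MRV} from $\mathfrak{su}(3)$ to $\mathfrak g_2$.

\begin{prop}\label{kplus}
Let $\f$ be a $\G_2T$-structure with $\lambda\neq0$ on a $2$-step nilpotent Lie algebra. If $dH_\f=\sum_r\epsilon_rF^r\w F^r$ and $F^r\w\psi=0$ for all $r$, then at least two of the $\epsilon_r$ are positive.
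\end{prop}
\begin{proof}
A $2$-form $\Phi$ with $\Phi\w\psi=0$ lies in $\mathfrak g_2$. In a suitable coframe with $\psi=\nu+\sum\omega_i\w z^{jl}$, it therefore equals $\sum y_i\,e^i\w z^i$ with $\sum y_i=0$. This gives
\[
|\Phi\w\Phi|=|\Phi|^2=-(\Phi\w\Phi,\psi).
\]
If $\epsilon_r\le0$ for all $r\geq2$, the triangle inequality yields $|dH_\f|\geq\sum_r\epsilon_r|F^r|^2=-(dH_\f,\psi)$. We show that in fact $-(dH_\f,\psi)>|dH_\f|$.

If $\dim(\n')=1$, then $dH_\f=\alpha_0\w\alpha_0-4\lambda^2\sigma\w\sigma$ by \cite[Lemmas 4.4, 4.5]{MRV}. Here $\sigma$ is the fundamental $2$-form of $(\n')^\perp$, and the structure form is $\alpha=2\lambda\sigma+\alpha_0$ with $\alpha_0\in\mathfrak{su}(3)$. In the calibrated case, $dH_\f=-4\lambda\sum\alpha_i\w z^{jl}+(12\lambda^2-|\alpha|^2)\nu$ by \cite[Lemma 5.4]{MRV}. Both formulas give
\[
-(dH_\f,\psi)=|\alpha|^2+12\lambda^2,\qquad(dH_\f,\psi)^2-|dH_\f|^2=32\lambda^2|\alpha|^2>0.
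\]
In the remaining case put $|a|^2=\sum a_i^2$. Then $2T=|a|^2+3w^2\geq6w^2$ and $T^2-\sum T_i^2=2w^2|a|^2$. Lemma \ref{dH} and \eqref{psi} give
\begin{gather*}
-(dH_\f,\psi)=2T+6hb\geq6(w^2+cwb+b^2)\geq0,\\
(dH_\f,\psi)^2-|dH_\f|^2=8h^2(|a|^2+3b^2)+8s^2w^2|a|^2.
\end{gather*}
The last expression vanishes only if $h=w=0$, and then $b=0$ and $\lambda=0$.
\end{proof}

\begin{rmk}
The argument is pointwise. For invariant $\f$ with $\lambda\ne0$, the bound $k_+\geq2$ thus holds for every structure group $K$ and every connection, invariant or not.
\end{rmk}

\section{The case $\dim(\n')=2$}\label{two}

By Proposition \ref{cal}, a solution with $\lambda\neq0$ has $\n\cong\n_\beta$ and
\begin{equation}\label{eq2}
\la v_1\w v_2\ra=0,\qquad v_1\w\beta_1+v_2\w\beta_2=0,\qquad v_3=L_1v_1+L_2v_2,
\end{equation}
where $L_1=-J_2$ and $L_2=J_1$ by \eqref{v3}.

\subsection{Proof of Theorem \ref{main1}-(i)}
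Combine (K2) with Proposition \ref{kplus}.\qed

\subsection{Proof of Theorem \ref{main1}-(ii)}
Choose $z_1,z_2$ so that $\beta_1\w\beta_1=\beta_1\w\beta_2=0$ and $\beta_2\w\beta_2\ne0$. Let $\Pi\subset\rr^*$ be the plane of $\beta_1$. Any basis $f^1,f^2$ of $\Pi$ with $\beta_1=f^{12}$ extends to a basis of $\rr^*$ with $\beta_2=f^{14}+f^{23}$. The first two equations of \eqref{eq2} give
\[
v_2=Af^1+Bf^2,\qquad v_1=Cf^1+Ef^2-Af^3+Bf^4,
\]
where $A,B\in\ft$ span a totally isotropic subspace and $\la A,E\ra=\la B,C\ra$. If $A$ and $B$ are linearly independent, then $k_+,k_-\geq2$.

Otherwise we can choose $f^1$ so that $B=0$. Then $\la A,E\ra=0$, and with $\kappa=\la A,C\ra$ we get
\[
f^{12}=\beta_1=\la v_2\w v_3\ra=\kappa\,f^1\w L_1f^1.
\]
So $\Pi$ is invariant under the complex structure $L_1$. Modulo $\Lambda^2\Pi$, it follows that
\[
\beta_2=\la v_3\w v_1\ra\equiv\kappa\,\big(L_2f^1\w f^1-L_1f^1\w f^3-L_1f^3\w f^1\big).
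\]
Wedging with $f^1$ gives $f^{123}=-f^{123}$, a contradiction.

It remains to realize $(2,2)$. Let the only non-zero products of a basis $t_1,\dots,t_4$ be $\la t_1,t_1\ra=\la t_2,t_2\ra=6$ and $\la t_1,t_3\ra=\la t_2,t_4\ra=1$. The signature is $(2,2)$. Let $v$ have components
\[
v^1=(e^0,0,e^2),\quad v^2=(e^2,0,-e^0),\quad v^3=(-e^3,2e^0,-3e^1),\quad v^4=(e^1,2e^2,-3e^3).
\]
Then $\beta=2\alpha$ with $\alpha=(2e^{02},\ e^{01}+e^{23}-6e^{02},\ 0)$, which defines $\n_{6,2}\oplus\R$. Both $\alpha$ and $\omega$ annihilate $v$, and $\tr\cB=12$. The form
\[
F_0=(e^{01}-e^{23})\,(t_1+\tfrac34t_3)-(e^{03}-e^{12})\,(t_2+\tfrac34t_4)
\]
satisfies $\la F_0\w v_i\ra=0$ and $\|F_0\|^2=30=|\alpha|^2-12$. By Proposition \ref{cal}, this is a solution with $\lambda=1$, and it is rational.\qed

\subsection{Proof of Theorem \ref{main1}-(iii)}
Only $\h_3\oplus\h_3\oplus\R$ and $\h_3^\C\oplus\R$ have to be considered. We complexify, and apply \eqref{act} with a matrix acting on the first two indices. This preserves the form of \eqref{eq2}, with new endomorphisms $L_1,L_2$. We can thus assume that $\rr^*\otimes\C$ is the direct sum of two planes $\Pi_1,\Pi_2$ and that $\beta_m$ spans $\Lambda^2\Pi_m$ for $m=1,2$.

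The second equation of \eqref{eq2} shows that $v_m\in\Pi_m\otimes\ft$. The first one then shows that each coefficient of $v_1$ is orthogonal to each coefficient of $v_2$. Hence $\beta_2=\la v_3\w v_1\ra=\la L_1v_1\w v_1\ra$. As $v_1\w\beta_1=0$, we get $\beta_1\w\beta_2=0$, a contradiction.\qed

\section{The case $\dim(\n')=3$}\label{three}

For a solution with $\lambda\neq0$, the triple $v$ is admissible. Moreover $\n_\beta\cong\n$, unless $\f$ is non-calibrated and $h=0$. We first collect the obstructions and then construct solutions.

\subsection{Obstructions for admissible triples}

\begin{lemma}\label{adm}
Let $v$ be admissible.
\begin{itemize}
\item[$(i)$] If $\n_\beta\cong\n_{7,3,C}$, then $\la\cdot,\cdot\ra$ is indefinite.
\item[$(ii)$] If $\n_\beta\cong\n_{7,3,D_1}$ or $\n_\beta\cong\n_{7,3,B_1}$, then $k_+\geq3$ or $k_-\geq3$.
\item[$(iii)$] If $\n_\beta\cong\n_{7,3,D}$ and $\la\cdot,\cdot\ra$ is definite, then $k\geq4$.
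\end{itemize}
\end{lemma}
\begin{proof}
The claims do not change if we reverse the sign of $\la\cdot,\cdot\ra$, and hence of $\beta$. Using this, \eqref{act} and a change of coframe, we can take $\beta$ to be any triple defining the given Lie algebra.

\smallskip
$(i)$ Take $\beta=-\alpha$, with $\alpha$ as in \eqref{str} for $(a_1,a_2,a_3)=(0,0,1)$ and $b=1$. The first equation of \eqref{lin} and equation \eqref{Ea} with $h=1$ hold, since they only use admissibility and $\beta=-\alpha$. They give $x_1=P_1$, $x_2=R_2$, $x_3=0$ and
\[
\|P_1\|^2=\|R_2\|^2=0,\qquad\la P_1,R_1\ra+\la P_2,R_2\ra=1.
\]
So $\ft$ contains a non-zero null vector.

\smallskip
$(ii)$ For $\n_{7,3,D_1}$, take $\beta=\omega$. Identify $e^0,\dots,e^3$ with the standard basis of the quaternions. The components of $\mathrm{Im}(\bar xy)$ are $(x\w y,e^{0i}-e^{jl})$. Since $\beta$ is self-dual and $\cB=2\,\mathrm{Id}$, equation \eqref{gram} gives
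\[
\sum_r\epsilon_r\,\overline{v_m^r}\,v_n^r=4\delta_{mn}.
\]
Thus a quaternionic Hermitian form of signature $(k_+,k_-)$ has three orthogonal positive vectors, and $k_+\geq3$.

For $\n_{7,3,B_1}$, take $\beta_1+\ii\beta_2=\ii\,p\w q$ and $2\ii\beta_3=p\w\bar p$, where $p,q,\bar p,\bar q$ is a basis of $\rr^*\otimes\C$. Extend $\la\cdot,\cdot\ra$ complex bilinearly and put $u=v_1-\ii v_2$. The definition of $\beta$ and admissibility become
\[
\la u\w\bar u\ra=p\w\bar p,\qquad\la v_3\w\bar u\ra=p\w q,\qquad u\w p\w q-\bar u\w\bar p\w\bar q=v_3\w p\w\bar p.
\]
The third equation gives $u=Ap+Bq+C\bar p$ and $v_3=Ep+\bar E\bar p-Cq-\bar C\bar q$, with coefficients in $\ft\otimes\C$. The first two then imply
\begin{gather*}
\la A,\bar A\ra=2,\qquad\la C,\bar C\ra=1,\qquad\la C,\bar A\ra=\la A,\bar B\ra=\la C,\bar B\ra=\la B,\bar B\ra=0,\\
\la C,C\ra=-\la\bar E,B\ra,\qquad\la A,C\ra=-\la E,B\ra.
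\end{gather*}
Consider the Hermitian form $\la X,\bar Y\ra$, for which $A$ and $C$ are positive and orthogonal. If $B\neq0$, their orthogonal complement is non-degenerate and contains the null vector $B$, so it contains a positive vector. If $B=0$, it contains the positive vector $\bar C$. In both cases $k_+\geq3$.

\smallskip
$(iii)$ Suppose that $k\leq3$. After adding zero components, $\ft=\R^3$ with plus or minus the Euclidean product. Arrange a basis of $\rr^*$ in two columns $f,g$ of length $2$, let $\sJ=\begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix}$, and put $[f,g]=f^{\mathsf T}\w\sJ g$. Take $\beta=-\frac12([f,f],2[f,g],[g,g])$. Exchanging the two entries of both $f$ and $g$ reverses its sign, so we may assume that the product is Euclidean.

The map $v\mapsto\sum v_i\w\beta_i$ from $(\rr^*)^3$ to $\Lambda^3\rr^*$ is onto, so its kernel has dimension $8$. It follows that
\[
v_1=X_0f+X_1g,\qquad v_2=X_1f+X_2g,\qquad v_3=X_2f+X_3g
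\]
for some $3\times2$ matrices $X_m$, since $\beta$ annihilates all triples of this form. With $G_{mn}=X_m^{\mathsf T}X_n$, the equations $\la v_j\w v_l\ra=\beta_i$ are
\begin{equation}\label{G}
\begin{gathered}
G_{01}=G_{10},\qquad G_{02}=G_{11},\qquad G_{13}=G_{22},\qquad G_{23}=G_{32},\\
G_{21}-G_{12}=G_{03}-G_{21}=\sJ.
\end{gathered}
\end{equation}
Hence the $6\times6$ matrix $X=\begin{psmallmatrix}X_0&X_1&X_2\\X_1&X_2&X_3\end{psmallmatrix}$ satisfies
\[
X^{\mathsf T}\begin{pmatrix}0&I_3\\-I_3&0\end{pmatrix}X=\begin{pmatrix}0&0&2\sJ\\0&-\sJ&0\\2\sJ&0&0\end{pmatrix}\eqqcolon\Theta.
\]
So $X$ is invertible, and the upper left $3\times 3$ block of $X\Theta^{-1}X^{\mathsf T}$ vanishes:
\[
X_0\sJ X_2^{\mathsf T}+X_2\sJ X_0^{\mathsf T}-2X_1\sJ X_1^{\mathsf T}=0.
\]
Let $\xi_m,\eta_m$ be the columns of $X_m$. Multiply by $\xi_0^{\mathsf T}$ on the left and by $\eta_0$ on the right. Using the first two equations of \eqref{G}, we obtain
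\[
|\xi_0|^2|\eta_1|^2+|\eta_0|^2|\xi_1|^2-2\la\xi_0,\eta_0\ra\la\xi_1,\eta_1\ra+\la\xi_0,\eta_1\ra^2+\la\eta_0,\xi_1\ra^2-2\la\xi_0,\xi_1\ra\la\eta_0,\eta_1\ra=0.
\]
The left side is $\frac12|Z+Z^{\mathsf T}|^2$, where $Z=\xi_0\eta_1^{\mathsf T}-\eta_0\xi_1^{\mathsf T}$. Thus $\xi_0\eta_1=\eta_0\xi_1$ in the symmetric algebra of $\R^3$.

If $X_0y=0$ for some $y\in\R^2$, then $|X_1y|^2=y^{\mathsf T}G_{02}y=0$, and so $y=0$ because $X$ is invertible. Hence $\xi_0$ and $\eta_0$ are independent, and unique factorization shows that $X_1$ is a multiple of $X_0$. Then $G_{12}$ is a multiple of the symmetric matrix $G_{02}$, which contradicts \eqref{G}.
\end{proof}

\subsection{Obstructions for non-calibrated solutions}

\begin{lemma}\label{ncobs}
Consider a non-calibrated solution with $b\neq0$.
\begin{itemize}
\item[$(i)$] If $h=0$, then either $\n\cong\n_{7,3,C}$, or $\n\cong\n_{7,3,D}$ and $k_-\geq1$.
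\item[$(ii)$] If $\n\cong\n_{7,3,B}$, then $k_-\geq1$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\sigma_2=\sum a_ja_l$ and $\sigma_3=a_1a_2a_3$. By \eqref{lin} and \eqref{Ea},
\[
b\sum a_i\|x_i\|^2=3h\sigma_3,\qquad\sum a_i\big(\la m_j,P_j\ra+\la m_l,R_l\ra\big)=b\sum\la m_i,x_i\ra=3bwh.
\]
Multiplying \eqref{Ec} by $ba_i$ and summing therefore gives
\begin{equation}\label{star}
3h\sigma_3+3b^2wh=b\,(2\mu\sigma_2-3s^2\sigma_3).
\end{equation}
Also, \eqref{Eb} and $\sum y_i=0$ give $\|y_i\|^2=2hb+\la P_j,R_j\ra+\la P_l,R_l\ra$. So \eqref{Ec} can be written as
\begin{equation}\label{normv}
\|v_i\|^2=2hb+\mu(a_j+a_l)-s^2a_ja_l.
\end{equation}

$(i)$ Here $b=-cw$, so $w\neq0$ and $\mu=s^2w$. Equation \eqref{star} becomes $3\sigma_3=2w\sigma_2$. If $\sigma_3=0$, then $\sigma_2=0$, exactly one $a_i$ is non-zero, and $\n\cong\n_{7,3,C}$. If $w\sigma_3>0$, then $\sigma_2>0$, so all $a_i$ have the sign of $w$. This is impossible, since $(\sum a_i)(\sum a_i^{-1})=\frac92<9$. If $w\sigma_3<0$, the $a_i$ do not all have the same sign, so $\n\cong\n_{7,3,D}$. In this case $2a_i^2T_i=\sigma_3(a_i-2w)$, and hence
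\[
4T_1T_2T_3=\sigma_3(2w^3-\sigma_3)<0.
\]
By \eqref{normv}, one of the numbers $\|v_i\|^2=s^2T_i$ is negative.

$(ii)$ By $(i)$, $h\neq0$. We can assume that $a_3=0$ and $\varrho\coloneqq a_2/a_1\in[-1,0)$. Then \eqref{star} gives $\mu a_2=\frac12hb(1+\varrho)$, and \eqref{normv} gives $\|v_1\|^2=\frac12hb(5+\varrho)$. Suppose that $k_-=0$. Then $hb>0$. By \eqref{lin}, equation \eqref{Ea} for $i=1$ reads $\la P_2,R_2\ra+\la P_3,R_3\ra=hb-\varrho\|P_3\|^2$. Substituting this in \eqref{Ec} for $i=1$, we get
\[
\|x_1\|^2+\|P_2\|^2+\|R_3\|^2-\varrho\|P_3\|^2=\tfrac12hb(\varrho-1)<0,
\]
a contradiction.
\end{proof}

\subsection{Pencils of definite triples}
A triple $\gamma$ of $2$-forms on $\rr$ is \emph{definite} if the matrix $(\gamma_m\w\gamma_n/\nu)$ is positive or negative definite; see \cite{Don}. Such a triple spans the self-dual forms of a conformal structure, for a suitable orientation. Consequently, the definite triples form a single orbit of $\mathrm{GL}(3,\R)\times\mathrm{GL}(\rr)$. To \emph{normalize} $\gamma$ means to apply \eqref{act} and to change the coframe so that $\gamma$ becomes $\omega$.

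Let $v$ be admissible and annihilated by a definite triple $\gamma$. Then $\gamma^u\coloneqq\gamma+u\beta$ annihilates $v$ for all $u\in\R$. Let $I$ be the largest open interval around $0$ on which $\gamma^u$ is definite, and put
\[
D(u)\coloneqq\det\big(\gamma^u_m\w\gamma^u_n/\nu\big).
\]
The polynomial $D$ vanishes at every finite endpoint of $I$. We normalize $\gamma^u$ by a matrix $S(u)$ and a coframe depending continuously on $u\in I$, and we write $\beta(u)$ and $\cB(u)$ for the resulting data. By \eqref{act}, $S(u)\gamma^{u+\delta}=\omega+\delta\det S(u)\,\beta(u)$. Since $\omega_m\w\omega_n=2\delta_{mn}\nu$, differentiation at $\delta=0$ gives
\begin{equation}\label{logD}
D'(u)/D(u)=\det S(u)\,\tr\cB(u).
\end{equation}

\begin{lemma}\label{mono}
If a calibrated solution has $\lambda\neq0$ and $k_-=0$, then $(\alpha_m\w\alpha_n/\nu)$ is positive semi-definite. In particular, $\n$ is neither $\n_{7,3,B}$ nor $\n_{7,3,D}$.
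\end{lemma}
\begin{proof}
Take $\gamma=\omega$ and $S(0)=\mathrm{Id}$, so that $\det S>0$ on $I$. By \eqref{gram}, also $\tr\cB>0$ on $I$. By \eqref{logD}, $D$ is positive and increasing on $I$, so $I$ has no finite right endpoint. Now let $u\to+\infty$ in the positive definite matrix $u^{-2}(\gamma^u_m\w\gamma^u_n/\nu)$.
\end{proof}

When $I$ is bounded, the same formula produces solutions. Their rationality follows from the next remark.

\begin{rmk}\label{scale}
Let $v$, $\beta$ and $F_0$ be rational, and suppose that normalizing some $\gamma$ and multiplying $F_0$ by $\kappa\ne0$ gives a solution in Proposition \ref{cal}. Undoing the normalization, this solution takes the form $dz^i=\kappa'\beta_i$ and $F=\kappa F_0+\sum v_i\w z^i$, with $\kappa'\ne0$. Put $\varrho=\kappa'/\kappa$. In the coframe $\varrho\,e^m$, $\varrho^2z^i/\kappa'$, the structure constants are rational and $F$ is a multiple of a rational form. So the solution is rational.
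\end{rmk}

\begin{prop}\label{pencil}
Let $v$ be admissible and annihilated by a definite triple $\gamma$, and let $v$, $\gamma$ and $\la\cdot,\cdot\ra$ be rational. Suppose that the $\beta_i$ are linearly independent, and that the square of some linear combination of them is a negative multiple of $\gamma_1\w\gamma_1$.
\begin{itemize}
\item[$(i)$] The signature $(k_++1,k_-)$ is realized on $\n_\beta$ by a coclosed solution.
\item[$(ii)$] If $(k_+,k_-)=(2,1)$ and $\beta$ is not definite, the same is true of the signature $(2,1)$.
\end{itemize}
\end{prop}
\begin{proof}
The interval $I$ is bounded, so $D'/D$ takes both signs on $I$. By \eqref{logD}, so does $\tr\cB$. Hence $\tr\cB$ has a zero $u_*\in I$ which is a limit of rational numbers $u$ with $\tr\cB(u)>0$. Since $\beta(u_*)\neq0$, we have $3|\beta(u)|^2>(\tr\cB(u))^2$ for such $u$ close to $u_*$. Normalize $\gamma^u$, and define $\lambda$ and $\alpha$ by $12\lambda^2=\tr\cB$ and $\beta=2\lambda\alpha$. The right side of the last equation in \eqref{F0} is positive. By Proposition \ref{cal} and Remark \ref{scale}, it suffices to find a form $F_0$, rational in the original coframe, with
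\begin{equation}\label{need}
F_0\w\gamma_i^u=0,\qquad\la F_0\w v_i\ra=0\qquad(i=1,2,3)
\end{equation}
and $\|F_0\|^2>0$. Note that \eqref{need} is a linear system with rational coefficients.

$(i)$ Add a positive line to $\ft$, orthogonally, and let $F_0$ be a non-zero rational anti-self-dual form with values in this line.

$(ii)$ Anti-self-dual forms commute with the $J_i$. By \eqref{v3}, the equation $\la F_0\w v_3\ra=0$ therefore follows from the other two. This leaves $8$ equations on the $9$-dimensional space of $\ft$-valued anti-self-dual forms. So \eqref{need} has a rational solution $F_0\neq0$.

As $\beta$ is not definite, some non-zero combination of the $\beta_i$ has square zero, and so it is not anti-self-dual. Thus $\cB(u_*)$ is non-zero, symmetric and trace-free, and it has a positive eigenvalue. By \eqref{gram}, if $u$ is close enough to $u_*$, some combination $\eta$ of the $v_i$ has $\|\eta\|^2<0$. In a basis of $\ft$ with $(\epsilon_r)=(1,1,-1)$, we then have
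\[
|\eta^3|^2>|\eta^1|^2+|\eta^2|^2,\qquad F_0^3\w\eta^3=F_0^1\w\eta^1+F_0^2\w\eta^2.
\]
Since $F_0^r$ is anti-self-dual, $\sqrt2\,|F_0^r\w\eta^r|=|F_0^r|\,|\eta^r|$. The Cauchy--Schwarz inequality gives
\[
|F_0^3|^2|\eta^3|^2\leq\big(|F_0^1|^2+|F_0^2|^2\big)\big(|\eta^1|^2+|\eta^2|^2\big).
\]
As $F_0\neq0$, it follows that $\|F_0\|^2>0$.
\end{proof}

\subsection{Coclosed solutions}

\begin{ex}[Signature $(2,1)$ on $\n_{7,3,B}$, $\n_{7,3,C}$ and $\n_{7,3,D}$]\label{ex21}
Let the only non-zero products of a basis $t_0,t_+,t_-$ be $\la t_0,t_0\ra=\la t_+,t_-\ra=1$. Then $\beta_i=v_j^0\w v_l^0+v_j^+\w v_l^-+v_j^-\w v_l^+$. The following triples are admissible:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
\n_\beta&v^0&v^+&v^-&\beta\\ \hline
\n_{7,3,B}&(e^1,2e^2,0)&(e^2,0,e^0)&(0,e^1,e^3)&(-e^{01},-e^{23},e^{12})\\
\n_{7,3,C}&(e^1,2e^2,-3e^3)&(e^0,e^1,e^2)&(5e^2,-3e^3,0)&-3(e^{23},e^{31},e^{03}+e^{12})\\
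\n_{7,3,D}&(e^3,0,2e^0)&(e^0,e^1,e^2)&(e^1,e^2,e^3)&(e^{13},e^{03}-e^{12},e^{02})
\end{array}
\]
They are annihilated, respectively, by
\begin{align*}
\gamma&=(e^{01}+2e^{02}+2e^{23},\ \ e^{01}+e^{13}+e^{23},\ \ -e^{03}-e^{12}),\\
\gamma&=(3e^{03}-4e^{12}+e^{23},\ \ -5e^{02}-e^{13},\ \ -e^{01}+e^{03}+e^{12}+2e^{23}),\\
\gamma&=(-2e^{01}+2e^{02}-e^{13},\ \ 2e^{01}-e^{03}-e^{12}+e^{23},\ \ -e^{02}+e^{13}-e^{23}).
\end{align*}
The corresponding matrices $(\gamma_m\w\gamma_n/\nu)$ are
\[
\begin{pmatrix}4&1&0\\1&2&0\\0&0&2\end{pmatrix},\qquad-\begin{pmatrix}24&0&2\\0&10&0\\2&0&2\end{pmatrix},\qquad\begin{pmatrix}4&-2&-1\\-2&6&-2\\-1&-2&2\end{pmatrix},
\]
and all three are definite. In the first and third case $(\beta_m\w\beta_n/\nu)$ is indefinite. In the second case it is singular and $\beta_3\w\beta_3=18\nu$. So Proposition \ref{pencil}-(ii) applies.
\end{ex}

For the next examples, write $[a_1,a_2,a_3;b_1,b_2,b_3]$ for the triple $a_ie^{0i}+b_ie^{jl}$. For $p\in\R^3$, define
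\begin{align*}
V_0(p)&=(p_1e^1,\ p_2e^2,\ p_3e^3),&\ell_0&=(b_1,b_2,b_3),\\
V_1(p)&=(p_1e^0,\ p_2e^3,\ -p_3e^2),&\ell_1&=(b_1,a_2,a_3),\\
V_2(p)&=(-p_1e^3,\ p_2e^0,\ p_3e^1),&\ell_2&=(a_1,b_2,a_3),\\
V_3(p)&=(p_1e^2,\ -p_2e^1,\ p_3e^0),&\ell_3&=(a_1,a_2,b_3).
\end{align*}
Then $[a;b]$ annihilates $V_m(p)$ if and only if $p\cdot\ell_m=0$. In an orthogonal basis of $\ft$, a component $v^r=V_m(p)$ adds $\epsilon_r(p_2p_3,p_3p_1,p_1p_2)$ to the three coefficients $\ell_m$ of $\beta$.

\begin{ex}[Signature $(2,3)$ on $\n_{7,3,B_1}$ and $\n_{7,3,D_1}$]\label{ex23}
Take $v^m=V_m(p^m)$ for $m=0,\dots,3$, with the following data:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\n_\beta&\n_{7,3,B_1}&\n_{7,3,D_1}\\ \hline
p^0,\ p^1&(1,-3,2),\ (1,-1,-1)&(0,1,-1),\ (2,-11,9)\\
p^2,\ p^3&(3,-3,5),\ (0,1,-1)&(4,-3,-1),\ (4,-11,7)\\
(\epsilon_0,\dots,\epsilon_3)&(-3,-9,1,-24)&(-440,4,-11,-1)\\
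\beta&9\,[1,1,0;1,1,1]&44\,[1,1,1;1,1,1]\\
\gamma&[9,1,-6;-5,-1,1]&[10,3,43;-177,-1,-1]
\end{array}
\]
In both cases the signature is $(1,3)$, both $\beta$ and $\gamma$ annihilate $v$, the matrix $(\gamma_m\w\gamma_n/\nu)$ is negative definite, and $\beta_1\w\beta_1/\nu>0$. So Proposition \ref{pencil}-(i) applies.
\end{ex}

\begin{ex}[Signature $(3,0)$ on $\n_{7,3,B_1}$ and $\n_{7,3,D_1}$]\label{ex30}
Let $\epsilon_1=\epsilon_2=\epsilon_3=1$. For $\n_{7,3,B_1}$, take
\begin{gather*}
v^1=V_0(1,1,-2),\qquad v^2=V_0(2,-2,0),\qquad v^3=V_3(1,1,-2),\\
\beta=-2\,[1,1,0;1,1,1],\qquad\gamma(u)=[1+u,1-u,1;1,1,1],\quad0\leq u<1.
\end{gather*}
For $\n_{7,3,D_1}$, put $\phi_\pm=\frac12(1\pm\sqrt5)$ and take
\begin{gather*}
v^1=V_1(-1,\phi_-,\phi_+),\qquad v^2=V_2(\phi_+,-1,\phi_-),\qquad v^3=V_3(\phi_-,\phi_+,-1),\\
\beta=\omega,\qquad\gamma(u)=[1,1,1+u;1+\phi_+u,1+\phi_-u,1],\quad0\leq u<\phi_+.
\end{gather*}
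In both cases $v$ is admissible and annihilated by the definite triple $\gamma(u)$, which can be normalized by diagonal matrices. After normalization, $\tr\cB>0$ by \eqref{gram}. Let $q_1,\dots,q_6$ be the ratios of the coefficients of $\beta$ to those of $\gamma(u)$. Then $3|\beta|^2-(\tr\cB)^2$ is a positive multiple of $3\sum_nq_n^2-(\sum_nq_n)^2$. This is negative for $u=0$. It is positive near the other end of the interval, where exactly one $q_n$ is unbounded. So it vanishes for some $u$, and Proposition \ref{cal} gives a coclosed solution with $F_0=0$.

The first solution is rational by Remark \ref{scale}. For the second one, in the original coframe,
\[
-2F^i=2e^0\w z^i+(e^j\w z^l-e^l\w z^j)+\sum_{m,n}(\partial_i\partial_m\partial_nQ)\,e^m\w z^n,\qquad Q=\sqrt5\,X_1X_2X_3.
\]
A simultaneous rotation of $(e^i)$, $(z^i)$ and $(t_i)$ preserves the structure equations and the first two terms, and it rotates the cubic $Q$. A suitable rotation about the third axis turns $Q$ into $\frac12(X_1^2+4X_1X_2-X_2^2)X_3$. So this solution is rational as well.
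\end{ex}

We can now prove Theorem \ref{main2}, including its statement on coclosed solutions. In every case $k_+\geq2$ is necessary by Proposition \ref{kplus}. By Proposition \ref{normal}, if $\n\not\cong\n_{7,3,A}$ then every non-calibrated solution has $b\neq0$, and so every coclosed solution is calibrated.

\subsection{Proof of Theorem \ref{main2}-(i)}
For $\n_{6,3}\oplus\R$, use (K3). For the other two Lie algebras we apply Lemma \ref{noncal} with $h=0$. The vectors $x_i,y_i,P_i,R_i$ which are not mentioned are zero.

For $\n_{7,3,A}$, take $(a_1,a_2,a_3)=(3,6,-3)$, $b=c=0$ and $s=1$. Let $x_1,x_2$ be an orthogonal basis of $\ft$ with $\|x_1\|^2=24$ and $\|x_2\|^2=9$. Then \eqref{lin}--\eqref{Ec} hold, with
\[
F=(e^0\w z^1+e^{23})\,x_1+(e^0\w z^2+e^{31})\,x_2.
\]
This is a rational coclosed solution of signature $(2,0)$ with $\lambda=-1$.

For $\n_{7,3,C}$, take $(a_1,a_2,a_3)=(0,0,15)$, $b=-3$, $c=\frac35$ and $s=\frac45$. Let $R_1,P_2$ be an orthogonal basis of $\ft$ with $\|R_1\|^2=\|P_2\|^2=48$. Then \eqref{lin}--\eqref{Ec} hold, with
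\[
F=\big(-e^3\w z^2+\tfrac54e^{01}-\tfrac34e^{23}\big)R_1+\big(e^3\w z^1+\tfrac54e^{02}-\tfrac34e^{31}\big)P_2.
\]
This is a rational solution of signature $(2,0)$ with $\lambda=-\frac85$. A coclosed solution with $\lambda\ne0$ has $k_-\geq1$ by Lemma \ref{adm}-(i), and Example \ref{ex21} gives one of signature $(2,1)$.\qed

\subsection{Proof of Theorem \ref{main2}-(ii)}
Lemma \ref{mono} and Lemma \ref{ncobs}-(ii) show that $k_-\geq1$. Example \ref{ex21} gives a coclosed solution of signature $(2,1)$.\qed

\subsection{Proof of Theorem \ref{main2}-(iii)}
By Lemma \ref{ncobs}-(i), a non-calibrated solution has $h\neq0$. Hence $\n_\beta\cong\n$ for every solution with $\lambda\neq0$, and Lemma \ref{adm}-(ii) gives $k_+\geq3$ or $k_-\geq3$. Examples \ref{ex30} and \ref{ex23} give coclosed solutions of signatures $(3,0)$ and $(2,3)$.\qed

\subsection{Proof of Theorem \ref{main2}-(iv)}
Example \ref{ex21} gives a coclosed solution of signature $(2,1)$. A solution with $\lambda\ne0$ and $k_-=0$ is non-calibrated by Lemma \ref{mono}, so it is not coclosed. It has $h\neq0$ by Lemma \ref{ncobs}-(i), and hence $k\geq4$ by Lemma \ref{adm}-(iii). It remains to realize $(4,0)$.

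We apply Lemma \ref{noncal} with $a_1,a_2>0>a_3$, $w=1$ and $c=(\kappa-1)b$, where $\kappa<0$ and $b>0$ is small. Then $h=\kappa b$. Put $P_3=R_3=0$ and $y_1=y_2=-\frac12y_3$, with $\|y_1\|^2=-\kappa b^2$. Let the Gram matrices of $(P_1,R_1)$ and $(P_2,R_2)$ be
\[
\kappa b^2\begin{pmatrix}4a_2/a_3&-3\\-3&9a_3/(4a_2)\end{pmatrix},\qquad\kappa b^2\begin{pmatrix}19a_3/(4a_1)&-3\\-3&4a_1/a_3\end{pmatrix}.
\]
They are positive semi-definite, of rank $1$ and $2$. So we can take $\ft_0,\dots,\ft_3$ to be Euclidean spaces of dimensions $1,1,2,0$. Equation \eqref{Eb} holds. Define $x_i,p_i,r_i$ by \eqref{lin}. Then $x_3=0$ and
\[
\la x_1,P_1\ra=ha_2,\quad\la x_1,R_1\ra=-\tfrac34ha_3,\quad\la x_2,P_2\ra=\tfrac74ha_3,\quad\la x_2,R_2\ra=ha_1.
\]
Hence \eqref{Ea} holds, $\|x_1\|^2=\frac14\kappa a_2a_3$ and $\|x_2\|^2=\frac{11}4\kappa a_3a_1$. After division by $a_ja_l$, equations \eqref{Ec} become
\[
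\frac1{a_2}+\frac1{a_3}=1+\frac\kappa4+O(b^2),\qquad\frac1{a_3}+\frac1{a_1}=1+\frac{11\kappa}4+O(b^2),\qquad\frac1{a_1}+\frac1{a_2}=1+O(b^2),
\]
with remainders that are smooth in $(a_1,a_2,a_3,\kappa,b)$. For $b=0$ their solution is
\[
a_1=\frac4{2+5\kappa},\qquad a_2=\frac4{2-5\kappa},\qquad a_3=\frac2{1+3\kappa},
\]
and the condition $w=1$ reads
\[
\frac{16}{4-25\kappa^2}+\frac2{1+3\kappa}=3.
\]
On $(-\frac25,-\frac13)$ the left side has negative derivative and runs from $+\infty$ to $-\infty$. So there is a simple root in this interval, and at this root $a_1,a_2>0>a_3$. The implicit function theorem now solves \eqref{Ec} and $w=1$ for $(a_1,a_2,a_3,\kappa)$ when $b>0$ is small. We obtain a solution on $\n_{7,3,D}$ of signature $(4,0)$, with $2\lambda=-1-cb\neq0$.

Finally, we check that it is rational. Since $P_2,R_2$ is a basis of $\ft_2$, there are $\delta_1,\delta_3\in\R$ with $\delta_1P_2+\delta_3R_2=r_2-bp_2/a_2$. Put $\delta_2=0$ and $n_i=|a_i|^{1/2}$. For $\varrho>0$, consider the coframe
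\[
f^0=\varrho\,b^{-1}n_1n_2n_3\,e^0,\qquad f^i=\varrho\,n_i\,e^i,\qquad\zeta^i=\varrho^2b^{-1}n_jn_l\,(z^i+\delta_ie^i).
\]
Then $d\zeta^i=\mathrm{sgn}(a_i)f^{0i}+f^{jl}$. The components of $F$ are as follows.
\begin{itemize}
\item The $\ft_0$-component is a multiple of $f^1\w\zeta^1+f^2\w\zeta^2-2f^3\w\zeta^3$.
\item By the choice of $\delta_1$ and $\delta_3$, the two $\ft_2$-components of $F-(p_2/a_2)\,dz^2$ are combinations of $f^0\w\zeta^2$, $f^3\w\zeta^1$ and $f^1\w\zeta^3$. They span the plane of closed forms of this type, which has a rational basis.
\item Since $3a_3P_1=-4a_2R_1$, the $\ft_1$-component is, modulo $dz^1$, a multiple of
\[
-f^0\w\zeta^1+4f^2\w\zeta^3-3f^3\w\zeta^2+\varrho\,\kappa'f^{23},
\]
where $\kappa'$ does not depend on $\varrho$.
\end{itemize}
Choosing $\varrho$ so that $\varrho\kappa'$ is rational completes the proof.\qed

\section{Open questions}\label{open}

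\begin{itemize}
\item As in \cite{MRV}, our existence statements hold for a suitable lattice. Some of the Lie algebras have several rational forms. Is every signature in Table \ref{tab} realized in every commensurability class of lattices?
\item Does the bound $k_+\geq2$ of Proposition \ref{kplus} hold on nilpotent Lie algebras of higher step?
\end{itemize}

\appendix
\section{The $7$-dimensional $2$-step nilpotent Lie algebras}\label{app}

The list is due to Gong \cite{Gon}, and the names are those of \cite{DMR,MRV}. If $\dim(\n')=1$, then $\n$ is $\h_3\oplus\R^4$, $\h_5\oplus\R^2$ or $\h_7$, where $\h_m$ is the Heisenberg Lie algebra of dimension $m$. There are two indecomposable Lie algebras with $\dim(\n')=2$: $\n_{7,2,A}$, with structure forms $(e^{12},e^{14}+e^{35})$, and $\n_{7,2,B}$, with structure forms $(e^{12}+e^{34},e^{15}+e^{23})$. In the other eleven cases, the structure forms involve only four closed covectors, numbered $e^1,\dots,e^4$ in the table below. Its last column is the signature, up to sign, of the symmetric matrix $(\alpha_m\w\alpha_n)$.
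\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|c}
\n&(\alpha_1,\alpha_2,\alpha_3)&\text{signature}\\ \hline
\n_{5,2}\oplus\R^2&(e^{12},e^{13},0)&(0,0)\\
\n_{6,2}\oplus\R&(e^{12},e^{14}+e^{23},0)&(1,0)\\
\h_3\oplus\h_3\oplus\R&(e^{12},e^{34},0)&(1,1)\\
\h_3^\C\oplus\R&(e^{13}-e^{24},e^{14}+e^{23},0)&(2,0)\\ \hline
\n_{6,3}\oplus\R&(e^{12},e^{13},e^{23})&(0,0)\\
\n_{7,3,A}&(e^{12},e^{23},e^{24})&(0,0)\\
\n_{7,3,C}&(e^{12}+e^{34},e^{23},e^{24})&(1,0)\\
\n_{7,3,B}&(e^{12},e^{23},e^{34})&(1,1)\\
\n_{7,3,B_1}&(e^{12}-e^{34},e^{13}+e^{24},e^{14})&(2,0)\\
\n_{7,3,D}&(e^{12}+e^{34},e^{13},e^{24})&(2,1)\\
\n_{7,3,D_1}&(e^{12}-e^{34},e^{13}+e^{24},e^{14}-e^{23})&(3,0)
\end{array}
\]

\end{document}
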